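# Parikh Images of Bounded Languages: Undecidability and Applications

Claude

*Autonomous unpublished manuscript*

**Abstract**

*We show that it is undecidable whether a context-free subset of $a_1^*a_2^*\cdots a_{22}^*$ is inherently ambiguous, even when it is given as a union of two unambiguous languages. In terms of Parikh images, no algorithm can tell whether a semilinear set of dimension 22 can be partitioned into finitely many linear sets with linearly independent, stratified generators. Thus the criterion for unambiguity found by Ginsburg and Ullian in 1966 cannot be made effective. Our proof simulates a counter machine by the cuts that are forced in a partition of a polyhedral set into cones. We also address Ginsburg's problem, from the same year, of deciding whether a semilinear set is the Parikh image of a context-free subset of $a_1^*\cdots a_k^*$. We prove that Hilbert's tenth problem over the rationals reduces to it. As an application, we show that over a fixed alphabet there is no computable bound on the cost of making a grammar for a bounded language unambiguous.*

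## 1 Introduction

The *Parikh image* of a language over $k$ letters is the set of letter-count vectors of its words. By Parikh's Theorem [19], the Parikh image of a context-free language is *semilinear*: it is a finite union of *linear sets*, each consisting of an offset plus all $\mathbb N$-combinations of finitely many generators. Much is known about normal forms for such descriptions. To [25] used convex geometry to show that, for a nondeterministic finite automaton (NFA) over a fixed alphabet, a description with at most $k$ generators per linear set can be computed in polynomial time (see also [14]). The linear sets can also be made pairwise disjoint, with linearly independent generators [3, 11], and this too is effective [1].

Parikh images are especially informative for subsets of $a_1^*\cdots a_k^*$, the basic case of *bounded* languages. Such a language is determined by its Parikh image. Hence inclusion and equivalence, which are undecidable for general context-free grammars, become decidable [6]. So does the question whether a given grammar is ambiguous [8].

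Two basic questions about bounded languages have resisted this approach. Both ask whether a semilinear set admits a particular normal form. Call a set of generators *stratified* if each has at most two nonzero entries and no two of their supports interleave.

1. *Is the language inherently ambiguous?* Ginsburg and Ullian [8] proved that a subset of $a_1^*\cdots a_k^*$ has an unambiguous grammar iff its Parikh image is a finite *disjoint* union of linear sets with stratified, linearly independent generators.
2. *Is the language context-free?* Ginsburg and Spanier [7] proved that this holds iff its Parikh image is a finite union of linear sets with stratified generators. Finding a decision procedure for this property of semilinear sets is known as *Ginsburg's problem* [5, 10].

To our knowledge, the decidability of both questions has been open since 1966. The usual route to undecidability is closed here: the words of a bounded language are too simple to record computations, and first-order properties of semilinear sets are decidable. A computation has to be hidden in the *decomposition* of the set.

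**Contributions** Our main result (Theorem 4.1) is that the first question is undecidable, already for $k=22$ and for unions of two unambiguous languages. We build a polyhedral set in which one cut forces another, and the successive cuts trace the run of a counter machine. It follows that unambiguity is $\Sigma^0_1$-complete for these languages, and that unambiguous grammars for them can be non-recursively larger than ambiguous ones.

For the second question, we give a many-one reduction from Hilbert's tenth problem over $\mathbb Q$ (Theorem 5.1). Here the alphabet grows with the input. The procedure that Ginsburg asked for would therefore decide whether an arbitrary polynomial has a rational zero. This second result is only a reduction. We neither prove nor assume the undecidability of Hilbert's tenth problem over $\mathbb Q$ (see [21] for background), but its undecidability implies that of Ginsburg's problem.

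**Related work** Inherent ambiguity is undecidable for general context-free languages [8], by a reduction that uses unbounded languages. Many classical inherently ambiguous languages are bounded, including those of Parikh [19] and of Hibbard and Ullian [9]. Following Flajolet's use of generating series [4], Makarov [16] and Koechlin [13] gave sufficient conditions for a bounded language to be inherently ambiguous.

Special cases of Ginsburg's problem were treated by Ginsburg and Spanier [7], by Kászonyi [12], and by Leroux, Penelle and Sutre [15]. Ibarra and Seki [10] related the general problem to the synchronization of multitape automata. Boundedness continues to yield decidability for other questions about pushdown automata; see [20] for a recent example.

Encoding a problem in the forced choices of a polyhedral decomposition is familiar from the NP-hardness proof of Ruppert and Seidel [23]. Our Lemma 3.1 is the standard decomposition of the integer points of a simplicial cone, also used in [25]. The factorials in Lemma 3.2 come from classical pumping proofs of ambiguity.

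**Organization** Section 2 collects definitions and the two classical criteria. Section 3 relates partitions into linear sets to partitions into cones. Section 4 proves the main theorem, Section 5 treats Ginsburg's problem, and Section 6 gives applications.

## 2 Preliminary

**General notations** We write $\mathbb N$ for the nonnegative integers, $\mathbf e_i$ for the unit vectors, and $[X]$ for the indicator function of a set $X$. The *support* of a vector is the set of positions of its nonzero entries. A vector is *sparse* if its support has one or two elements.

**Semilinear sets** For $\mathbf b\in\mathbb N^k$ and a finite set $V\subseteq\mathbb N^k$, the linear set $P(\mathbf b;V)$ consists of all sums of $\mathbf b$ and an $\mathbb N$-combination of $V$. The set $V$ is *stratified* if its vectors are sparse and no two of them have supports $\{i,l\}$ and $\{j,m\}$ with $i<j<l<m$. The semilinear sets are effectively the sets definable in Presburger arithmetic [7].

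**Languages** A language is *unambiguous* if it has an unambiguous context-free grammar. A context-free language that is not unambiguous is *inherently ambiguous*. We call $S\subseteq\mathbb N^k$ *context-free* or *unambiguous* if the language $\{a_1^{x_1}\cdots a_k^{x_k}:\mathbf x\in S\}$ is.

**Proposition 2.1** ([7]) *A set $S\subseteq\mathbb N^k$ is context-free iff it is a finite union of sets $P(\mathbf b;V)$ with $V$ stratified.*

**Proposition 2.2** ([8]) *A set $S\subseteq\mathbb N^k$ is unambiguous iff it is a finite disjoint union of sets $P(\mathbf b;V)$ with $V$ stratified and linearly independent. An unambiguous grammar can be computed from such a decomposition.*

**Cones** For a finite set $V$, let $\mathbf{cone}(V)$ be the set of its nonnegative real combinations. The relative interior of this cone is the set of combinations in which all coefficients are positive. Each face is generated by a subset of $V$, and a *facet* is a face of codimension one [26].

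A subspace of $\mathbb R^k$ is *rational* if it is spanned by rational vectors. Suppose that $X$ spans a rational subspace. A point of $X$ is *generic* in $X$ if it lies in no proper rational subspace of $\mathrm{span}(X)$. Any rational subspace that contains such a point contains all of $X$.

**Counter machines** We use deterministic two-counter machines with increments, decrements and zero tests. A machine starts with both counters zero and never decrements a zero counter. It has two halting states, $\mathsf{acc}$ and $\mathsf{rej}$, and it *accepts* or *rejects* if it reaches the respective state. Such machines effectively simulate Turing machines [18]. Hence no decidable set contains all accepting machines and no rejecting machine [22].

## 3 Linear sets and cones

In this section we translate unambiguity into geometry. We then prove the lemma that will drive the simulation.

A *cell* is the relative interior of $\mathbf{cone}(V)$ for a nonempty stratified set $V$. A subset of $\mathbb R^k$ is *tileable* if it is a finite disjoint union of cells. A Cartesian product of tileable sets is tileable, since supports in different blocks of consecutive coordinates cannot interleave.

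**Lemma 3.1** *If $T$ is tileable, then $T\cap\mathbb N^k$ is unambiguous. An unambiguous grammar can be computed from the generators of the cells.*

**Proof.** Triangulate the cone of each cell using its own generators [2]. The cell is the disjoint union of the relative interiors of some of the resulting simplicial cones, of various dimensions. So we may assume that each cell has linearly independent generators $V$.

Every integer point of the cell is then uniquely the sum of an $\mathbb N$-combination of $V$ and an integer vector $\mathbf b$ whose coefficients with respect to $V$ lie in $(0,1]$. There are finitely many such $\mathbf b$, and the sets $P(\mathbf b;V)$ partition the integer points of the cell. Apply Proposition 2.2. □

**Lemma 3.2** *Let $T\subseteq\mathbb R^k_{>0}$ be closed under positive scaling, and suppose that $T\cap\mathbb N^k$ is unambiguous. Then there is a finite family $\mathcal K$ of cones, each generated by sparse vectors of $\mathbb N^k$, such that:*

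- **(K1)** *every rational point of $T$ lies in a cone of $\mathcal K$;*
- **(K2)** *every rational point in the relative interior of a cone of $\mathcal K$ lies in $T$;*
- **(K3)** *distinct cones of $\mathcal K$ have disjoint relative interiors.*

**Proof.** Take a partition as in Proposition 2.2. Let $\mathcal K$ contain $\mathbf{cone}(V)$ for each part $P(\mathbf b;V)$ in which $\mathbf b$ is a $\mathbb Z$-combination of $V$.

Let $\mathbf y\in T$ be rational. Some part $P(\mathbf b;V)$ contains $N!\,\mathbf y$ for infinitely many $N$. Subtracting two of these points shows that $\mathbf y$ is a $\mathbb Q$-combination of $V$. So $N!\,\mathbf y$ is a $\mathbb Z$-combination of $V$ for large $N$, and hence so is $\mathbf b$. Moreover, $\mathbf y$ is a limit of points $\mathbf y-\mathbf b/N!$ of $\mathbf{cone}(V)$. This proves (K1).

Now let $\mathbf y$ be a rational point in the relative interior of $\mathbf{cone}(V)\in\mathcal K$. Its coefficients with respect to $V$ are positive rationals. Hence $N!\,\mathbf y$ lies in the corresponding part $P(\mathbf b;V)$ for all large $N$. This gives (K2). It also gives (K3), because the parts are disjoint, and the relative interiors of two rational cones share a rational point whenever they meet. □

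**Crossing doors**

A *flat* is a subset of $\mathbb R^k_{>0}$ obtained by partitioning the coordinates into *groups* and fixing positive rational ratios between the coordinates of each group. A point of a flat is specified by one positive real per group. It is generic in the flat iff these reals are linearly independent over $\mathbb Q$.

A *door* is a flat whose groups have size one or two. Its singleton groups are its *free coordinates*. Two doors $D,D'$ *cross* if $D\cap D'$ is a flat whose partition arises from that of $D$, and also from that of $D'$, by merging a group of size two with one other group. In that case, for some $d$, we have
$$\dim D=\dim D'=d,\qquad \dim(D\cap D')=d-1,\qquad \dim\mathrm{span}(D\cup D')=d+1 .$$
For example, the doors $x_1=x_2$ and $x_2=x_3$ in $\mathbb R^3_{>0}$ cross.

The merged group has at least three coordinates, so $\mathrm{span}(D\cap D')$ is not spanned by sparse vectors. In the example, this is why $\{a^nb^nc^n:n\in\mathbb N\}$ is not context-free.

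Fix a family $\mathcal K$ as in Lemma 3.2. For a subspace $R$, an *$R$-cone* is a member of $\mathcal K$ with span $R$. An *$R$-wall in $D$* is a facet of an $R$-cone that spans $\mathrm{span}(D)$. The next lemma says that a wall in one of two crossing doors excludes a wall at the corresponding place in the other.

**Lemma 3.3** *Let $D,D'$ be crossing doors and $R=\mathrm{span}(D\cup D')$. Let $\mathbf y'$ be a generic point of $D'$ that lies on an $R$-wall in $D'$. Then there are a point $\mathbf z\in D\cap D'$ and a generic point $\mathbf y$ of $D$ such that:*

1. *$\mathbf z$ and $\mathbf y'$ agree on the free coordinates of $D'$;*
2. *$\mathbf z$ and $\mathbf y$ agree on the free coordinates of $D$;*
3. *$\mathbf y$ lies on no $R$-wall in $D$.*

**Proof.** We first observe that whether a point of a door lies on a given wall in that door depends only on its free coordinates. Indeed, a sparse vector in the span of the door is either supported on free coordinates or has one of the groups of size two as its support. The generators of the wall span the door, so every group of size two occurs as a support. Hence the wall is the product of one ray for each such group and a cone in the free coordinates.

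Each group of $D\cap D'$ contains at most one free coordinate of $D'$. We can therefore choose a generic point $\mathbf z$ of $D\cap D'$ satisfying (1). Each group also contains at most one free coordinate of $D$, so these coordinates of $\mathbf z$ are linearly independent over $\mathbb Q$. We can therefore choose a generic point $\mathbf y$ of $D$ satisfying (2).

Suppose that (3) fails. By the observation, $\mathbf z$ lies on a wall in $D$ of some $R$-cone $K$, and on a wall in $D'$ of some $R$-cone $K'$. Consider the smallest face of $K$ that contains $\mathbf z$. Its span is rational, so it contains $\mathrm{span}(D\cap D')$. The containment is strict, since the face has sparse generators. Hence this face is the wall itself.

So, near $\mathbf z$, the cone $K$ coincides with a half-space of $R$ bounded by $\mathrm{span}(D)$. Likewise, $K'$ coincides near $\mathbf z$ with a half-space bounded by $\mathrm{span}(D')$. These two hyperplanes differ. Therefore $K\ne K'$ and their relative interiors meet, contradicting (K3). □

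## 4 Inherent ambiguity

We now prove the main result.

**Theorem 4.1** *Given a two-counter machine $M$, one can compute two unambiguous grammars whose languages $L_1,L_2\subseteq a_1^*\cdots a_{22}^*$ satisfy the following.*

- *If $M$ accepts, then $L_1\cup L_2$ is unambiguous.*
- *If $M$ rejects, then $L_1\cup L_2$ is inherently ambiguous.*

*Hence inherent ambiguity is undecidable for context-free subsets of $a_1^*\cdots a_{22}^*$.*

The idea is as follows. Our set consists of finitely many 15-dimensional *rooms*. Each room has an entrance and an exit, which are crossing doors, and the exit of one room is the entrance of the next. Positions in a door represent counter values.

We delete a small part of the first entrance, which forces a wall there. By Lemma 3.3, the cones of that room must then extend across the corresponding part of the exit. That part is now occupied, so the next room needs a wall at its entrance, and so on. The process follows the run of $M$. It can end at the accepting door, which belongs to our set, but not at the rejecting door, which does not.

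We divide the 22 coordinates into five consecutive blocks: three *control blocks* of size four and two *counter blocks* of size five. Throughout this section, sets defined by equations or inequalities consist of points with strictly positive coordinates.

**Control blocks**

Name the coordinates of a control block $x_1,\dots,x_4$. For each positive integer $p$, define
$$A_p:\ x_1=px_2,\ x_4=px_3;\qquad B:\ x_1=x_4,\ x_2=x_3;\qquad H_p:\ x_1-x_4=p(x_2-x_3).$$
The set $H_p$ is a cone over a quadrilateral whose diagonals are $A_p$ and $B$.

**Lemma 4.2** *The sets $A_p$ and $B$ are crossing doors that lie in $H_p$ and together span $\mathrm{span}(H_p)$. The sets $A_p$, $B$, $H_p\setminus A_p$ and $H_p\setminus B$ are tileable. For $p\ne q$ we have $H_p\cap H_q=B$ and $A_p\cap A_q=\emptyset$.*

**Proof.** The intersection $A_p\cap B$ is the open ray through $(p,1,1,p)$. Everything except tileability now follows from the equations.

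The vectors $\mathbf f=(p,1,0,0)$, $\mathbf f'=(0,0,1,p)$, $\mathbf g=(1,0,0,1)$ and $\mathbf g'=(0,1,1,0)$ form a stratified set. The set $A_p$ is the cell generated by $\mathbf f,\mathbf f'$. Adding $\mathbf g$ or $\mathbf g'$ as a third generator gives the part of $H_p$ where $x_1>px_2$ or $x_1<px_2$, respectively. The set $B$ is the cell generated by $\mathbf g,\mathbf g'$. Adding $\mathbf f$ or $\mathbf f'$ gives the part of $H_p$ where $x_2>x_3$ or $x_2<x_3$, respectively. □

For $p\ne q$, put
$$J_{pq}:=(H_p\cup H_q)\setminus A_q=(H_p\setminus B)\sqcup(H_q\setminus A_q).$$
This set is tileable, contains $A_p$, and is disjoint from $A_q$.

**Counter blocks**

Name the coordinates of a counter block $x_0,\dots,x_4$. We use the following *counter doors*, where $c\in\{\frac12,1,2\}$. Each comes with a function called its *level*.

| door | equation | level |
|---|---|---|
| $E_c$ | $x_2=cx_3$ | $x_1/x_0$ |
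| $F$ | $x_1=x_2$ | $x_3/x_0$ |
| $G$ | $x_3=x_4$ | $x_1/x_0$ |

The level depends only on the free coordinates of the door. A counter value $n$ will be represented by the levels in $[2^n,2^{n+1})$.

A *slide* $d\to d'$ is one of the pairs of doors in the next table, where $c\in\{\frac12,2\}$. It comes with an open set $W$, a level function on $W$, and a factor $\kappa$. We write $\varphi_\gamma:=x_1-x_2+\gamma x_3$.

| slide | $W$ | level on $W$ | $\kappa$ |
|---|---|---|---|
| $E_1\to F$ | $\varphi_1>0$ | $\varphi_1/x_0$ | $1$ |
| $F\to E_c$ | $\varphi_c>0$ | $\varphi_c/(cx_0)$ | $c$ |
| $E_c\to G$ | $\mathbb R^5_{>0}$ | $x_1/x_0$ | $1$ |
| $G\to E_1$ | $\mathbb R^5_{>0}$ | $x_1/x_0$ | $1$ |

Performed in this order, the four slides lead from $E_1$ back to $E_1$ and multiply the level by $c$.

By an *interval* we mean a subinterval of $(0,\infty)$ with endpoints in $\mathbb Q\cup\{\infty\}$. If a set $X$ carries a level function, then $X|_I$ denotes the set of its points with level in $I$.

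**Lemma 4.3** *For each slide $d\to d'$, the doors $d,d'$ cross and lie in $W$. For every interval $I$,*
$$W|_I\cap d=d|_I,\qquad W|_I\cap d'=d'|_{\kappa I},$$
*and the sets $d|_I$, $d'|_I$, $W|_I\setminus d$ and $W|_I\setminus d'$ are tileable.*

**Proof.** The equations of $d$ and $d'$ share exactly one coordinate, so the doors cross. We have $\varphi_\gamma=x_1$ on $E_\gamma$ and $\varphi_\gamma=\gamma x_3$ on $F$. This gives the inclusions in $W$ and the two identities.

For tileability we may assume that $I$ is open or a single point. Then $\{(x,t)\in\mathbb R^2_{>0}:t/x\in I\}$ is a cell, generated by a set $\Theta\subseteq\mathbb N^2$ of one or two vectors. It follows that $E_c|_I$, $F|_I$ and $G|_I$ are cells. The supports of their generators are contained in, respectively,
$$\{0,1\},\{2,3\},\{4\};\qquad \{0,3\},\{1,2\},\{4\};\qquad \{0,1\},\{2\},\{3,4\}.$$
For the slides involving $G$, the sets $W|_I\setminus d$ and $W|_I\setminus d'$ arise from $d|_I$ and $d'|_I$ by replacing the defining equation with $<$ or $>$. So each consists of two cells.

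For the slides involving $F$, rescaling $x_3$ and $I$ reduces the claim to the slide $E_1\to F$. We show that $W|_I\setminus F$ consists of two cells.

A point with $x_1>x_2$ equals
$$x_2(\mathbf e_1+\mathbf e_2)+x_4\mathbf e_4+\theta\,(x_0\mathbf e_0+\varphi_1\mathbf e_1)+(1-\theta)(x_0\mathbf e_0+\varphi_1\mathbf e_3),$$
where $\theta=(x_1-x_2)/\varphi_1\in(0,1)$. So this part of $W|_I$ is contained in the cell generated by $\mathbf e_1+\mathbf e_2$, $\mathbf e_4$, and the vectors $\alpha\mathbf e_0+\beta\mathbf e_1$ and $\alpha\mathbf e_0+\beta\mathbf e_3$ for $(\alpha,\beta)\in\Theta$.

A point with $x_1<x_2$ equals
$$x_1(\mathbf e_1+\mathbf e_2)+(x_2-x_1)(\mathbf e_2+\mathbf e_3)+x_4\mathbf e_4+(x_0\mathbf e_0+\varphi_1\mathbf e_3).$$
So this part of $W|_I$ is contained in the cell generated by $\mathbf e_1+\mathbf e_2$, $\mathbf e_2+\mathbf e_3$, $\mathbf e_4$, and the vectors $\alpha\mathbf e_0+\beta\mathbf e_3$ for $(\alpha,\beta)\in\Theta$.

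In both cases, the reverse inclusion follows by evaluating $(x_0,\varphi_1)$ and $x_1-x_2$ on the generators. All two-element supports used are among $\{0,1\},\{1,2\},\{2,3\},\{0,3\}$, and no two of these interleave.

Finally, exchanging $x_1$ and $x_3$ permutes these four supports, preserves $W|_I$, and swaps $F$ with $E_1$. Hence $W|_I\setminus E_1$ is tileable too. □

**From machines to rooms**

A *box* is a product of two intervals. A *shape* is a product of two counter doors, and its level is the pair of their levels.

We first rewrite $M$ as a finite directed graph of *states*. Each state $q$ has two shapes, $\mathrm{in}(q)$ and $\mathrm{out}(q)$. They are equal unless $q$ is a *slide state*, in which case they differ by a slide in one block. Each edge $(p,q)$ satisfies $\mathrm{out}(p)=\mathrm{in}(q)$ and carries a box called its *guard*. Unless stated otherwise, shapes are $E_1\times E_1$ and guards are $(0,\infty)^2$.

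- An increment or decrement becomes a path of four slide states. They perform $E_1\to F\to E_c\to G\to E_1$ on the relevant block, with $c=2$ or $c=\frac12$ respectively.
- A zero test becomes a state with two outgoing edges. Their guards restrict the relevant level to $(0,2)$ for the zero branch and to $[2,\infty)$ for the other.
- The states $\mathsf{acc}$ and $\mathsf{rej}$ have no outgoing edges.
- A new initial state $q_0$ has no incoming edge and one outgoing edge $(q_0,q_1)$, which leads to the first instruction and has guard $I_1:=[1,2)^2$.

By inserting idle states, we ensure that there are no self-loops or parallel edges. Distinct edges leaving the same state have disjoint guards. We identify the states with distinct positive integers.

A *move* $t$ leads from a door $D_t^-$ to a door $D_t^+$ in $\mathbb R^{22}_{>0}$ and has a guard $\Gamma_t$. Each of these doors is a product of three control doors and a shape. There are three kinds of moves.

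1. Each edge $(p,q)$ has five moves. They carry the guard of the edge, keep the shape $\mathrm{out}(p)$, and change the control doors as follows:
$$A_pA_pA_p\to BA_pA_p\to A_qA_pA_p\to A_qBA_p\to A_qA_qA_p\to A_qA_qB .$$
2. Each state $q\ne q_0$ has one move $A_qA_qB\to A_qA_qA_q$, with shape $\mathrm{in}(q)$ and guard $(0,\infty)^2$.
3. Each slide state $q$ has one move from $A_qA_qA_q\times\mathrm{in}(q)$ to $A_qA_qA_q\times\mathrm{out}(q)$, with guard $(0,\infty)^2$.

Every move $t$ changes exactly one block, and $D_t^-,D_t^+$ are crossing doors of dimension 14. The *room* $U_t$ is obtained from either door by replacing the factor in that block. We replace it by $H_p$ if the move is between $A_p$ and $B$, and by $W$ if the move is a slide. The room is a relatively open subset of the 15-dimensional space
$$R_t:=\mathrm{span}(D_t^-\cup D_t^+).$$

Doors and rooms inherit a level in $(0,\infty)^2$ from their two counter blocks. For a slide, let $\kappa_t$ multiply the relevant coordinate of the level by $\kappa$. For other moves, let $\kappa_t$ be the identity. By Lemmas 4.2 and 4.3, the following hold for every box $I$:

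- **(R1)** $U_t|_I\cap D_t^-=D_t^-|_I$ and $U_t|_I\cap D_t^+=D_t^+|_{\kappa_tI}$.
- **(R2)** The sets $D_t^\pm|_I$ and $U_t|_I\setminus D_t^\pm$ are tileable.

For $q\in\{q_0,\mathsf{acc},\mathsf{rej}\}$, write $D_q:=A_qA_qA_q\times E_1\times E_1$.

Suppose that $M$ halts in state $h$. Following its computation through the graph gives moves $t_1,\dots,t_r$ and boxes $I_1,\dots,I_{r+1}$, each of the form $[2^m,2^{m+1})\times[2^n,2^{n+1})$, such that
$$D^-_{t_1}=D_{q_0},\quad D^+_{t_j}=D^-_{t_{j+1}},\quad D^+_{t_r}=D_h,\quad I_j\subseteq\Gamma_{t_j},\quad I_{j+1}=\kappa_{t_j}I_j .$$
We call this the *run*. It has two further properties.

- **(R3)** If $t_i=t_j$ with $i\neq j$, then $I_i\cap I_j=\emptyset$. Otherwise the two boxes would be equal. Since each pair $(t_j,I_j)$ determines the next, the run would never end.
- **(R4)** $R_{t_j}\ne R_{t_{j+1}}$. Indeed, consecutive moves either change different blocks, or use $H_p$ and $H_q$ with $p\ne q$ in the same block.

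**The language**

The *piece* of a move $t$ is $N_t:=U_t|_{\Gamma_t}\setminus D_t^+$. We use three control blocks in order to keep the pieces apart.

**Lemma 4.4** *The pieces $N_t$ and the doors $D_{\mathsf{acc}},D_{\mathsf{rej}}$ are pairwise disjoint.*

**Proof.** We sort these sets into classes, and use the same name for a class and its union.

- For an edge $(p,q)$, the class $X_{pq}$ contains the pieces of its first two moves, and $Y_{pq}$ those of its next two.
- For $q\neq q_0$, the class $Z_q$ contains the pieces of the fifth moves of all edges into $q$, and the piece of the move of the second kind for $q$.
- For a slide state $q$, the class $O_q$ contains the piece of its slide. For a halting state $q$, it contains $D_q$.

In the three control blocks, the classes are confined to the following sets.

| class | first block | second block | third block |
|---|---|---|---|
| $X_{pq}$ | $J_{pq}$ | $A_p$ | $A_p$ |
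| $Y_{pq}$ | $A_q$ | $J_{pq}$ | $A_p$ |
| $Z_q$ | $A_q$ | $A_q$ | complement of $A_q$ |
| $O_q$ | $A_q$ | $A_q$ | $A_q$ |

Pieces within one class are disjoint, because $H_p\setminus B$ misses $H_{p'}$ whenever $p'\ne p$. Suppose now that two different classes meet. We use that the sets $A_p$ are pairwise disjoint and that $J_{pq}$ misses $A_q$.

- *Both are of type $X$ or $Y$.* By the third block, their edges leave the same state. By the guards, it is the same edge $(p,q)$. But the first block separates $X_{pq}$ from $Y_{pq}$.
- *Both are of type $Z$ or $O$.* By the first block, they belong to the same state. The third block then separates them.
- *$Y_{pq}$ meets $Z_s$ or $O_s$.* The first block gives $s=q$. The second block then separates them.
- *$X_{pq}$ meets $Z_s$.* The second block gives $s=p$. The third block then separates them.
- *$X_{pq}$ meets $O_s$.* Again $s=p$. Since $p$ has an outgoing edge, it is a slide state. In the counter blocks, $O_p$ avoids $\mathrm{out}(p)$, whereas $X_{pq}$ lies in $\mathrm{out}(p)$.

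Every case is contradictory. □

Let $\Sigma:=D_{q_0}|_{I_1}$. Since $A_{q_0}\subseteq J_{q_0q_1}$, we have $\Sigma\subseteq X_{q_0q_1}$. Define
$$T:=\Big(D_{\mathsf{acc}}\cup\bigcup_tN_t\Big)\setminus\Sigma,\qquad S:=T\cap\mathbb N^{22}.$$
The set $T$ is closed under positive scaling. It is disjoint from $\Sigma$ and from $D_{\mathsf{rej}}$.

**Lemma 4.5** *$T$ is the union of two tileable sets, whose cells can be computed from $M$.*

**Proof.** Let $T_1$ be the union of $D_{\mathsf{acc}}$ and all pieces other than the two in $X_{q_0q_1}$. It is tileable by (R2) and Lemma 4.4.

Put $Q:=A_{q_0}\times A_{q_0}\times(E_1\times E_1)|_{I_1}$ and $T_2:=J_{q_1q_0}\times Q$. This set is tileable as well. Since $J_{q_1q_0}=(J_{q_0q_1}\setminus A_{q_0})\cup A_{q_1}$, we have
$$T_2=(X_{q_0q_1}\setminus\Sigma)\cup(A_{q_1}\times Q).$$
Finally, $A_{q_1}\times Q\subseteq Y_{q_0q_1}\subseteq T_1$. So $T=T_1\cup T_2$. □

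Lemma 3.1 now gives the two grammars of Theorem 4.1. The union of their languages has Parikh image $S$. It remains to treat the two outcomes of the computation.

**Accepting runs**

**Lemma 4.6** *If $M$ accepts, then $T$ is tileable, and hence $S$ is unambiguous.*

**Proof.** By Lemma 4.4,
$$[T]=\sum_t[N_t]+[D_{\mathsf{acc}}]-[\Sigma].$$
By (R1), each step of the run satisfies
$$[U_{t_j}|_{I_j}\setminus D^-_{t_j}]-[U_{t_j}|_{I_j}\setminus D^+_{t_j}]=[D^+_{t_j}|_{I_{j+1}}]-[D^-_{t_j}|_{I_j}].$$
Summed over $j$, the right-hand sides telescope to $[D_{\mathsf{acc}}|_{I_{r+1}}]-[\Sigma]$.

Let $\Gamma'_t$ be $\Gamma_t$ minus all boxes $I_j$ with $t_j=t$. These boxes lie in $\Gamma_t$, and they are disjoint by (R3). Let $\Gamma':=(0,\infty)^2\setminus I_{r+1}$. Eliminating $[\Sigma]$ gives
$$[T]=\sum_t\,[U_t|_{\Gamma'_t}\setminus D_t^+]\;+\;\sum_{j=1}^r\,[U_{t_j}|_{I_j}\setminus D^-_{t_j}]\;+\;[D_{\mathsf{acc}}|_{\Gamma'}].$$
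Each $\Gamma'_t$, and also $\Gamma'$, is a finite disjoint union of boxes. So every set on the right is tileable by (R2). Since the left side is at most 1, these sets are pairwise disjoint. □

**Rejecting runs**

**Lemma 4.7** *If $M$ rejects, then $S$ is not unambiguous.*

**Proof.** Suppose that $S$ is unambiguous, and take $\mathcal K$ from Lemma 3.2. The set $T$ lies in the finite union of the spaces $R_t$. By (K2), every cone of $\mathcal K$ therefore has dimension at most 15.

We first show that the $R_t$-cones cover $U_t|_{\Gamma_t}$. Every other cone of $\mathcal K$ meets $R_t$ within a proper subspace of $R_t$, and so do $D_t^+$ and $\Sigma$. The rational points of $U_t|_{\Gamma_t}$ outside these finitely many subspaces are dense in $U_t|_{\Gamma_t}$. They belong to $T$, so by (K1) they lie in $R_t$-cones. The claim follows because cones are closed.

Call a point *$t$-inner* if it lies in the relative interior of an $R_t$-cone. Let $D$ be $D_t^-$ or $D_t^+$. If a facet of an $R_t$-cone contains a generic point of $D$, then its span contains $\mathrm{span}(D)$, and by dimension it equals $\mathrm{span}(D)$. Hence:

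> (∗) A generic point of $D$ that lies in $U_t|_{\Gamma_t}$ is $t$-inner or lies on an $R_t$-wall in $D$.

We prove the following two statements by induction on $j=1,\dots,r$.

- **(a$_j$)** No generic point of $D^-_{t_j}$ with level in $I_j$ is $t_j$-inner.
- **(b$_j$)** Every generic point of $D^+_{t_j}$ with level in $I_{j+1}$ is $t_j$-inner.

*Proof of* (a$_1$). The points in question lie in $\Sigma$, where rational points are dense. If one of them were $t_1$-inner, then a rational point of $\Sigma$ would be $t_1$-inner too. By (K2) it would lie in $T$, which is disjoint from $\Sigma$.

*From* (a$_j$) *to* (b$_j$). Write $t=t_j$. Suppose that a generic point $\mathbf y'$ of $D_t^+$ with level in $I_{j+1}$ is not $t$-inner. By (R1) and (∗), it lies on an $R_t$-wall in $D_t^+$. Apply Lemma 3.3 with $D=D_t^-$ and $D'=D_t^+$ to obtain $\mathbf z$ and $\mathbf y$.

The level of a door depends only on its free coordinates. So $\mathbf z\in D_t^+|_{I_{j+1}}$. By (R1), $\mathbf z\in D_t^-|_{I_j}$, and therefore $\mathbf y\in D_t^-|_{I_j}$. By (a$_j$) and (∗), the point $\mathbf y$ lies on an $R_t$-wall in $D_t^-$. This contradicts Lemma 3.3.

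*From* (b$_j$) *to* (a$_{j+1}$). The two statements concern the same points. By (R4) and (K3), no point is both $t_j$-inner and $t_{j+1}$-inner.

By (b$_r$), some point of $D^+_{t_r}=D_{\mathsf{rej}}$ is $t_r$-inner. Hence so is some rational point of $D_{\mathsf{rej}}$. By (K2) it lies in $T$, which is disjoint from $D_{\mathsf{rej}}$. This is a contradiction. □

An algorithm for inherent ambiguity would thus separate accepting machines from rejecting ones, which is impossible. This completes the proof of Theorem 4.1.

## 5 Ginsburg's problem

When the linear sets may overlap, a cut in one of them no longer forces a cut in another. In this section we show that choosing the generators of a single linear set is already a hard problem.

**Theorem 5.1** *Given a multivariate polynomial $f$ with integer coefficients, one can compute a number $k$ and a semilinear set $S\subseteq\mathbb N^k$ such that $S$ is context-free iff $f$ has a rational zero.*

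The idea is that a stratified linear set that contains the diagonal of $\mathbb N^3$ must span at least a plane through it. We use the slopes of such planes as rational unknowns.

**Equations as conditions on lines**

We first rewrite $f=0$ as a system in unknowns $\mathbf s=(s_1,\dots,s_n)$, with $n=3m$, of the form
$$\mathbf s\in\mathbf c+\Omega,\qquad s_{3g-2}\,s_{3g-1}=s_{3g}\quad(1\le g\le m).\tag{1}$$
Here $\mathbf c\in\mathbb Q^n$ and $\Omega$ is a subspace of $\mathbb Q^n$.

To do so, make each variable of $f$ the first member of a triple of its own, and give each multiplication in an expression for $f$ a further triple. Linear equations identify the factors of each multiplication and assert that the value of $f$ is zero. If these linear equations are inconsistent, then $f$ has no zero, and we replace $f$ by $X^2+1$.

Write points of $(\mathbb Q^2)^n$ as $(\mathbf u,\mathbf v)$, where $(u_i,v_i)$ lies in the $i$th plane. Define two conditions on them.

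- $\mathsf{Lin}$: if $\mathbf u$ is orthogonal to $\Omega$, then $\sum_i(v_i-c_iu_i)=0$.
- $\mathsf{Mul}$: if $u_{3g-1}=v_{3g-2}$ and $u_{3g}=u_{3g-2}$ for all $g$, then $\sum_g(v_{3g-1}-v_{3g})=0$.

Each is a finite disjunction of single homogeneous linear equations and negated equations. By a *line* we mean a one-dimensional subspace of $\mathbb Q^2$.

**Lemma 5.2** *Both conditions hold throughout a product of lines $\ell_1\times\dots\times\ell_n$ iff the lines have equations $v_i=s_iu_i$ for a solution $\mathbf s$ of (1).*

**Proof.** If some $\ell_i$ is the line $u_i=0$, then the point whose only nonzero entry is $v_i=1$ violates $\mathsf{Lin}$. So assume that each $\ell_i$ has an equation $v_i=s_iu_i$.

On the product, $\mathsf{Lin}$ says that $\mathbf s-\mathbf c$ is orthogonal to $\Omega^\perp$, that is, $\mathbf s\in\mathbf c+\Omega$. The premise of $\mathsf{Mul}$ leaves the entries $u_{3g-2}$ arbitrary and determines all the others. Its conclusion then reads
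$$\sum_gu_{3g-2}\,(s_{3g-2}s_{3g-1}-s_{3g})=0.$$
This holds for all choices of the $u_{3g-2}$ iff all the product equations hold. □

**The semilinear set**

Let $k=3(n+1)$, and group the coordinates into consecutive triples $(x_i,y_i,z_i)$ for $0\le i\le n$. Let $\delta:\mathbb Q^k\to(\mathbb Q^2)^{n+1}$ be the linear map given by $u_i=x_i-z_i$ and $v_i=y_i-z_i$. We continue to write $(\mathbf u,\mathbf v)$ for the components with $i\ge1$. Let $\Phi$ be the union of the four sets
$$\begin{aligned}
\Phi_0&:\ u_0=v_0=0\text{ and }(\mathbf u,\mathbf v)=\mathbf 0, &\qquad \Phi_1&:\ u_0=0\text{ and }(\mathbf u,\mathbf v)\ne\mathbf 0,\\
\Phi_2&:\ u_0>0\text{ and }\mathsf{Lin}, & \Phi_3&:\ u_0<0\text{ and }\mathsf{Mul}.
\end{aligned}$$
The set $\Phi$ is closed under positive scaling. Define $S:=\mathbb N^k\cap\delta^{-1}(\Phi)$. It is Presburger definable, and hence effectively semilinear. Theorem 5.1 follows from the next two lemmas.

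**Lemma 5.3** *If (1) has a rational solution $\mathbf s$, then $S$ is context-free.*

**Proof.** A pushdown automaton can compare one linear form in the letter counts with zero, by using its stack as a signed counter. Context-free languages are closed under union and concatenation. So $S':=\mathbb N^k\cap\delta^{-1}(\Phi_1\cup\Phi_2\cup\Phi_3)$ is context-free.

Let $S''\subseteq\mathbb N^k$ be defined by $v_0=0$ and $v_i=s_iu_i$ for $1\le i\le n$. It imposes one equation on each triple, so it is context-free too. It contains $\mathbb N^k\cap\delta^{-1}(\Phi_0)$.

The points of $S''$ with $u_0\ne0$ lie in $S$ by Lemma 5.2. Those with $u_0=0$ are mapped by $\delta$ into $\Phi_0\cup\Phi_1$. Hence $S=S'\cup S''$. □

**Lemma 5.4** *If $S$ is context-free, then (1) has a rational solution.*

**Proof.** All spans in this proof are over $\mathbb Q$. Let $C:=\mathbb N^k\cap\ker\delta$, a copy of $\mathbb N^{n+1}$ inside $S$. By Proposition 2.1, $S$ is a finite union of sets $P(\mathbf b;V)$ with sparse generators. For each of them, let $V'\subseteq V$ consist of the generators that have a positive coefficient in some $\mathbb N$-combination of $V$ lying in $C$.

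*Step 1: some $P(\mathbf b;V)$ meets $C$ and satisfies $\ker\delta\subseteq\mathrm{span}(V')$.* Consider the coefficient vectors in $\mathbb N^V$ that represent points of $P(\mathbf b;V)\cap C$. By Dickson's lemma, finitely many of them are minimal. Each of the others exceeds a minimal one by the coefficients of a combination that lies in $C$. So $P(\mathbf b;V)\cap C$ is contained in finitely many translates of $\mathrm{span}(V')\cap\ker\delta$. Finitely many proper affine subspaces of $\ker\delta$ cannot cover $C$, and the claim follows.

Fix such a linear set and a point $\mathbf a\in P(\mathbf b;V)\cap C$, and put $R:=\mathrm{span}(V')$.

*Step 2: $\delta(R)\subseteq\Phi$.* Adding up the combinations that define $V'$ gives a vector $\mathbf g\in C$ that is a combination of $V'$ in which all coefficients are positive integers. For each $\mathbf w\in R$, there are therefore integers $N,N'>0$ such that $N\mathbf w+N'\mathbf g$ is an $\mathbb N$-combination of $V'$. Then $\mathbf a+N\mathbf w+N'\mathbf g\in S$. So $N\delta(\mathbf w)\in\Phi$, and hence $\delta(\mathbf w)\in\Phi$.

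*Step 3: $\delta(R)$ contains a product of lines $\ell_0\times\dots\times\ell_n$.* Form the graph on the coordinates whose edges are the two-element supports of vectors in $V'$. The quotient $\mathbb Q^k/R$ is a direct sum with one summand for each component. Each summand has dimension at most one, since adjacent unit vectors have proportional images.

The images of the three unit vectors of a triple sum to zero, because $\ker\delta\subseteq R$. Suppose that they spanned a plane. Then any two of them would be independent, so they would be nonzero elements of three different summands. Such elements cannot sum to zero.

Hence $R$ meets the coordinate space of each triple in dimension at least two. The image of this intersection under $\delta$ contains a line $\ell_i$. The subspace $\delta(R)$ contains the product of these lines.

*Step 4: the lines give a solution.* By Steps 2 and 3, $\ell_0\times\dots\times\ell_n\subseteq\Phi$. The point whose only nonzero entry is $v_0=1$ is not in $\Phi$, so $\ell_0$ is not the line $u_0=0$. Thus $u_0$ takes both signs on $\ell_0$. It follows that both $\mathsf{Lin}$ and $\mathsf{Mul}$ hold throughout $\ell_1\times\dots\times\ell_n$. Lemma 5.2 gives a solution of (1). □

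## 6 Applications

**The exact degree of unsolvability**

**Theorem 6.1** *For each fixed $k\ge22$, deciding whether a context-free subset of $a_1^*\cdots a_k^*$ is unambiguous is $\Sigma^0_1$-complete.*

**Proof.** A decomposition as in Proposition 2.2 can be verified in Presburger arithmetic. So the problem is in $\Sigma^0_1$.

For hardness, let $N$ be a Turing machine. Kleene's recursion theorem [22] effectively gives a Turing machine $N'$ that behaves as follows. It computes a two-counter machine $M$ simulating $N'$ itself, and the set $S$ of Section 4 for $M$. It then runs $N$ in parallel with a search for a decomposition of $S$ as in Proposition 2.2. It accepts if $N$ halts first, and rejects if the search succeeds first.

By Lemma 4.7, $N'$ cannot reject. So if $S$ is unambiguous, then $N$ halts. Conversely, if $N$ halts, then $N'$ accepts, and $S$ is unambiguous by Lemma 4.6. □

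**Succinctness of ambiguous grammars**

Schmidt and Szymanski [24] showed that ambiguous grammars can be non-recursively more succinct than unambiguous ones. For bounded languages, trade-offs of this kind can become recursive, as happens when the number of turns of a pushdown automaton is reduced [17]. For ambiguity this does not happen.

**Theorem 6.2** *There is no computable function $h$ such that every grammar of size $n$ for an unambiguous subset of $a_1^*\cdots a_{22}^*$ has an equivalent unambiguous grammar of size at most $h(n)$.*

**Proof.** Given such an $h$, list the grammars of size at most $h(n)$ whose languages lie in $a_1^*\cdots a_{22}^*$. For each of them, both equivalence with the input [6] and ambiguity [8] are decidable. This would decide inherent ambiguity, contrary to Theorem 4.1. □

**Normal forms for Parikh images of NFAs**

Parikh's Theorem effectively turns the sets of Sections 4 and 5 into Parikh images of NFAs. Our results therefore limit how far the normal form of [25] can be refined.

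**Theorem 6.3** *It is undecidable whether the Parikh image of a given NFA over 22 letters is a finite disjoint union of linear sets with stratified, linearly independent generators. If disjointness is dropped and the alphabet is part of the input, the problem is at least as hard as Hilbert's tenth problem over $\mathbb Q$.*

**Proof.** The first claim follows from Theorem 4.1 and Proposition 2.2. The second follows from Theorem 5.1 and Proposition 2.1, since every linear set is a finite union of linear sets generated by linearly independent subsets of its generators [25, Lemma 3.4]. □

**Generating series**

The series $\sum_{\mathbf x\in S}z_1^{x_1}\cdots z_k^{x_k}$ of a semilinear set $S$ is a rational function. It can be computed from a disjoint decomposition with independent generators [1]. The methods of [13, 16] infer inherent ambiguity from algebraic properties of this function. By Theorem 4.1, for $k\ge22$ no decidable property of this function characterizes inherent ambiguity.
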